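\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\dt}{\partial_t}
\newcommand{\dtb}{\partial_{\bar t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Zeros of the Wronskian and projective connections]{Wronskian curvature
positivity and holomorphic projective connections: a short proof via the zeros
of the Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Wang and Xie proved that the complex manifolds carrying a smooth connection with
Noguchi's Wronskian curvature positivity are exactly those carrying a
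holomorphic projective connection.  We give a short proof, uniform in the
dimension, of this theorem and of its versions for a fixed connection.  The
point is to test positivity next to a zero of the Wronskian, where it reduces
to the fact that $\log|t+\bar t|$ is not subharmonic.  The same proof applies
when the Wronskians are only assumed to have quasi-subharmonic logarithmic
modulus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noguchi's question and the theorem of Wang and Xie}
Let $X$ be a complex manifold of dimension $n\ge2$, and let $\nabla$ be a smooth
connection in $T_X=T^{1,0}X$, differentiating in directions of type $(1,0)$.
A holomorphic curve $f$ in $X$ has covariant derivatives and a Wronskian
\[
 F_1\coloneqq f',\qquad F_{k+1}\coloneqq\nabla_{f'}F_k,\qquad
 W(\nabla,f)\coloneqq F_1\wedge\cdots\wedge F_n .
\]
The Wronskian is a smooth section of $f^*K_X^*$.  We denote by $w_f$ its
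coefficient in a local holomorphic frame of $K_X^*$.  Another choice of frame
adds a harmonic function to $\log|w_f|$.

Noguchi~\cite{Noguchi} proved a Second Main Theorem for entire curves with
$W(\nabla,f)\not\equiv0$ and $\log|w_f|$ subharmonic, relative to simple normal
crossing divisors with $\nabla$-totally geodesic components.  For the
Fubini--Study connection on projective space he showed that the Wronskian is
holomorphic, which leads to a geometric proof of Cartan's theorem, and he asked
for further examples.

Wang and Xie~\cite{WangXie} determined the manifolds on which the subharmonicity
hypothesis can hold for all holomorphic disks at once.  The purpose of this note
is to simplify their proof.

\subsection{Definitions}

\begin{definition}[{\cite[Definition~1.2]{WangXie}}]
The connection $\nabla$ has \emph{Wronskian curvature positivity} if
$\log|w_f|$ is subharmonic for every holomorphic disk $f$ in $X$ with
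$W(\nabla,f)\not\equiv0$.
\end{definition}

Repeated upper and lower indices are summed.  In a holomorphic chart let
$\Gamma^k_{ij}$ be the Christoffel symbols of $\nabla$.  The
\emph{symmetrization} $\nabla^S$, obtained by subtracting half of the torsion,
is the torsion-free connection with symbols
$S^k_{ij}=\frac12(\Gamma^k_{ij}+\Gamma^k_{ji})$.  Its \emph{projective symbols},
which go back to Thomas~\cite{Thomas}, are
\begin{equation}\label{eq:Pi}
 \Pi^k_{ij}\coloneqq S^k_{ij}
 -\frac1{n+1}\bigl(\delta^k_iS^a_{aj}+\delta^k_jS^a_{ai}\bigr).
\end{equation}
We call two torsion-free connections \emph{projectively equivalent} when their
difference is
\begin{equation}\label{eq:change}
 (U,V)\longmapsto\alpha(U)V+\alpha(V)U
\end{equation}
for a smooth $(1,0)$-form $\alpha$.  Such a change adds $(n+1)\alpha_j$ to
$S^a_{aj}$, so it determines $\alpha$ and does not affect $\Pi$.  A projective
class is \emph{holomorphic} if its symbols $\Pi^k_{ij}$ are holomorphic in every
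chart.  A \emph{holomorphic projective connection} on $X$ is given by
torsion-free holomorphic connections on the members of an open cover, any two of
which are projectively equivalent where both are defined.

\subsection{Main results}
We prove the following statements, which are Theorems~1.3--1.5
of~\cite{WangXie}.

\begin{theorem}\label{thm:main}
For a complex manifold $X$ of dimension $n\ge2$, the existence of any one of the
following implies the existence of the other two:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a smooth connection with Wronskian curvature positivity;
\item a torsion-free smooth connection with Wronskian curvature positivity;
\item a holomorphic projective connection.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:torsion-free}
The torsion-free smooth connections with Wronskian curvature positivity are
exactly those whose projective class is holomorphic.
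\end{theorem}

\begin{theorem}\label{thm:forward}
The symmetrization of any smooth connection with Wronskian curvature positivity
has a holomorphic projective class.
\end{theorem}

The substance lies in Theorem~\ref{thm:forward}, and one example shows the
mechanism of our proof.  On $\C^2$ take $\Gamma^2_{11}=\bar z^1$ and all other
symbols zero.  The curve $f(t)=(t,t^3/6)$ has
\[
 F_1=(1,t^2/2),\qquad F_2=(0,t+\bar t),\qquad w_f=t+\bar t,
\]
and $\log|t+\bar t|$ is strictly superharmonic off the imaginary axis.  In
general, a zero of $w_f$ at which $\dtb w_f\ne0$ can be brought to this form, to
first order, by adjusting the curve.  Positivity therefore forces $\dtb w_f$ to
vanish wherever $w_f$ does.  We apply this to curves with $F_2(0)=0$, for which
$\dtb w_f(0)$ is a single determinant, and read off $\bar\partial\Pi=0$.

Wang and Xie work at a point where $w_f\neq0$.  They pass to normal coordinates,
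find how the Laplacian of $\log|w_f|$ depends on the $(n+1)$-st derivative of
$f$, and analyze the resulting identity with three lemmas of linear algebra,
separately for $n=2$ and for $n\ge3$.  Near a zero, the sign of the Laplacian is
decided by the first derivatives of $w_f$ alone.  As a result we need no special
coordinates, no computation of second derivatives of $w_f$, no case distinction,
and none of the three lemmas.

We keep from~\cite{WangXie} the idea of varying the $(n+1)$-st derivative and
the intermediate goal~\eqref{eq:parallel}.  The triangular
formula~\eqref{eq:triangular} appears there and in~\cite[Section~4]{Noguchi}.
Our proof of the converse is a condensed form of theirs; the projective
invariance on which it rests also underlies the Wronskian operators of partial
projective connections in~\cite{Demailly,DemaillyElGoul}.  Writing the
projective symbols by means of a divergence is classical~\cite{Douglas}.
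Proposition~\ref{prop:zeros} is in the spirit of the theorems of Hartogs and
Shcherbina on the analyticity of graphs (see~\cite{Shcherbina}).  No result of
these papers is used in proving Theorems~\ref{thm:main}--\ref{thm:forward}.

Section~\ref{sec:prelim} records two elementary facts.  The two directions are
proved in Sections~\ref{sec:forward} and~\ref{sec:converse}, and
Section~\ref{sec:consequences} weakens the positivity hypothesis.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Laplacian of a logarithm}
If $w$ is a smooth function of $t\in\C$, then on the set $\{w\ne0\}$
\begin{equation}\label{eq:laplacian}
 \dt\dtb\log|w|
 =\operatorname{Re}\Bigl(\frac{w_{t\bar t}}{w}-\frac{w_tw_{\bar t}}{w^2}\Bigr),
\end{equation}
because $\log|w|$ is the real part of any local branch of $\log w$.

\subsection{Curves with given covariant derivatives}
Fix any holomorphic chart and a point $p$ in it.  For a holomorphic germ $f$
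with $f(0)=p$ we have
\begin{equation}\label{eq:recursion}
 F_{k+1}=\dt F_k+\Gamma(f)(f',F_k),\qquad w_f=\det(F_1,\dots,F_n).
\end{equation}
Put $E_k\coloneqq F_k(0)$ and $E\coloneqq(E_1,\dots,E_n)\in(\C^n)^n$.

\begin{lemma}\label{lem:jets}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $E\in(\C^n)^n$ comes from some germ $f$.
\item The number $\dtb w_f(0)$ is a continuous function $b(E)$ of $E$ alone.
\item Adding $q\,t^{n+1}/(n+1)!$ to $f$, where $q\in\C^n$, preserves $E$ and adds
$\det(E_1,\dots,E_{n-1},q)$ to $\dt w_f(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth function $a$ on the chart, $\dt a(f)=(f^m)'\,a_{z^m}(f)$ and
$\dtb a(f)=\overline{(f^m)'}\,a_{\bar z^m}(f)$.  Induction
on~\eqref{eq:recursion} thus gives
\begin{equation}\label{eq:triangular}
 F_k=f^{(k)}+P_k\bigl(f;f',\dots,f^{(k-1)}\bigr),
\end{equation}
where $P_k$ is polynomial in the derivatives, with coefficients smooth in $f$.
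At $t=0$ these equations can be solved in turn for $f'(0),\dots,f^{(n)}(0)$ as
polynomials in $E$, which gives~(i).  Since $\dtb$ kills every $f^{(k)}$, the
number $\dtb w_f(0)$ is a polynomial in $f'(0),\dots,f^{(n)}(0)$ and
$\overline{f'(0)}$, which gives~(ii).  Finally, $f^{(n+1)}$ enters $\dt w_f$ only
through the last column $\dt F_n=f^{(n+1)}+\cdots$ of
$\det(F_1,\dots,F_{n-1},\dt F_n)$, which gives~(iii).
\end{proof}

\section{Positivity makes the projective class holomorphic}\label{sec:forward}

Let $\nabla$ have Wronskian curvature positivity; torsion is allowed.  We keep
the chart, the point $p$ and the notation of Lemma~\ref{lem:jets}.

\begin{proposition}\label{prop:zeros}
If $w_f(0)=0$, then $\dtb w_f(0)=0$.
\end{proposition}

\begin{proof}
We must show that $b(E)=0$ when $E_1,\dots,E_n$ lie in a hyperplane
$H\subset\C^n$.  The tuples whose first $n-1$ vectors are independent are dense
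in $H^n$, and $b$ is continuous, so we may assume that $E$ is such a tuple.

Suppose that $b\coloneqq b(E)\ne0$.  By Lemma~\ref{lem:jets}(i) and~(iii), there
is a germ realizing $E$ for which $\dt w_f(0)$ has any value we like.  Choose the
value $b$.  Then $w\coloneqq w_f$ satisfies $w(0)=0$ and
$w_t(0)=w_{\bar t}(0)=b$.  For small \emph{real} $t\ne0$ we get
$w(t)=2bt+O(t^2)\neq0$, and~\eqref{eq:laplacian} gives
\begin{equation}\label{eq:blowup}
 \dt\dtb\log|w|=-\frac1{4t^2}+O\Bigl(\frac1{|t|}\Bigr)\longrightarrow-\infty
 \qquad(t\to0).
\end{equation}
This contradicts the subharmonicity of $\log|w|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Let $v,e_3,\dots,e_n\in\C^n$ be arbitrary, and take a germ $f$ with
$E=(v,0,e_3,\dots,e_n)$; for $n=2$ this means $E=(v,0)$.  Since
$F_2=f''+S(f)(f',f')$, the vector $B\coloneqq\dtb F_2(0)$ has components
\[
 B^k=\frac{\partial S^k_{ij}}{\partial\bar z^m}(p)\,\bar v^mv^iv^j .
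\]
The second column of $w_f$ vanishes at $0$.  Hence $w_f(0)=0$, and only one term
survives when we differentiate the determinant.  By
Proposition~\ref{prop:zeros},
\[
 0=\dtb w_f(0)=\det(v,B,e_3,\dots,e_n).
\]
As $B$ does not depend on $e_3,\dots,e_n$, the vectors $v$ and $B$ are linearly
dependent:
\begin{equation}\label{eq:parallel}
 v^aB^k-v^kB^a=0\qquad\text{for all }v\in\C^n\text{ and all }a,k.
\end{equation}
Apply the Wirtinger derivative $\partial/\partial v^a$ and sum over $a$.  Using
$v^a\,\partial B^k/\partial v^a=2B^k$ and then~\eqref{eq:Pi}, we obtain
\[
 0=(n+1)B^k-v^k\frac{\partial B^a}{\partial v^a}
  =(n+1)\,\frac{\partial\Pi^k_{ij}}{\partial\bar z^m}(p)\,\bar v^mv^iv^j .
\]
This polynomial in $v$ and $\bar v$ vanishes identically and $\Pi^k_{ij}$ is
symmetric in $i,j$, so $(\partial\Pi^k_{ij}/\partial\bar z^m)(p)=0$.  Both the
chart and the point were arbitrary.
\end{proof}

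\section{From a holomorphic projective class to positivity}\label{sec:converse}

\subsection{The Wronskian is holomorphic}

\begin{proof}[Proof of Theorem~\ref{thm:torsion-free}]
One direction is contained in Theorem~\ref{thm:forward}.  For the other, let
$\nabla$ be torsion-free with holomorphic projective class.  In a chart, let $D$
be the connection with Christoffel symbols $\Pi^k_{ij}$.  It is holomorphic, and
$\nabla-D$ has the form~\eqref{eq:change} by~\eqref{eq:Pi}.  The covariant
derivatives $G_k$ of a holomorphic curve $f$ with respect to $D$ are holomorphic
by~\eqref{eq:recursion}.

Let $M_k$ be the set of combinations of $G_1,\dots,G_k$ with smooth coefficients,
and $M_0=0$.  Then $D_{f'}M_{k-1}\subset M_k$.  We have $F_1=G_1$, and
$F_k-G_k\in M_{k-1}$ implies
\[
 F_{k+1}-G_{k+1}=D_{f'}(F_k-G_k)+\alpha(f')F_k+\alpha(F_k)G_1\in M_k .
\]
By induction $F_k-G_k\in M_{k-1}$ for all $k$, so $w_f=\det(G_1,\dots,G_n)$.
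Thus $W(\nabla,f)$ is holomorphic, and $\log|w_f|$ is subharmonic unless
$W(\nabla,f)\equiv0$.
\end{proof}

\subsection{Passing between local and global connections}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(c).  By Theorem~\ref{thm:forward}, the symbols $\Pi^k_{ij}$
define a torsion-free holomorphic connection on each chart.  These connections
are all projectively equivalent to $\nabla^S$, hence to one another on overlaps.

(c)$\Rightarrow$(b).  Let $D_\mu$ be the given local connections, and let
$(\rho_\mu)$ be a smooth partition of unity subordinate to their domains.  Then
$\nabla\coloneqq\sum_\mu\rho_\mu D_\mu$ is a torsion-free smooth connection on
$X$.  On the domain of $D_\nu$, the difference
$\nabla-D_\nu=\sum_\mu\rho_\mu(D_\mu-D_\nu)$ has the form~\eqref{eq:change}.  So
$\nabla$ has the same projective symbols as $D_\nu$ there.  These are
holomorphic, and Theorem~\ref{thm:torsion-free} applies.

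(b)$\Rightarrow$(a) is trivial.
\end{proof}

\section{Consequences for a weaker positivity condition}\label{sec:consequences}

One might hope to find more examples by measuring the Wronskian in a Hermitian
metric, or by allowing a smooth error term.  The divergence
in~\eqref{eq:blowup} rules this out, even if the error term depends on the curve.
Recall that a function is \emph{quasi-subharmonic} if it is locally the sum of a
subharmonic function and a smooth one.

\begin{corollary}\label{cor:quasi}
Let $\nabla$ be a smooth connection in $T_X$ and $h$ a smooth Hermitian metric on
$K_X^*$.  Assume that $\log\|W(\nabla,f)\|_h$ is quasi-subharmonic for every
holomorphic disk $f$ with $W(\nabla,f)\not\equiv0$.  Then the projective class of
$\nabla^S$ is holomorphic, and $X$ carries a holomorphic projective connection.
\end{corollary}

\begin{proof}
Locally $\log|w_f|$ differs from $\log\|W(\nabla,f)\|_h$ by a smooth function.
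Its Laplacian is therefore bounded below on $\{w_f\ne0\}$ near $0$, which is
still incompatible with~\eqref{eq:blowup}.  Positivity was used nowhere else in
Section~\ref{sec:forward} or in the proof of (a)$\Rightarrow$(c).
\end{proof}

By results of Jahnke and Radloff~\cite[Theorem~0.1 and
Corollaries~3.5--3.6]{JahnkeRadloff}, combined as in~\cite[Section~6]{WangXie}, a
projective manifold of general type and of dimension at least two has a
holomorphic projective connection exactly when it is a compact ball quotient.
Hence the characterization of ball quotients in~\cite[Theorem~1.6]{WangXie}
remains true with the hypothesis of Corollary~\ref{cor:quasi} in place of
Wronskian curvature positivity.

\end{document}
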